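\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Ce}{C_{\exp}}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\csn}{csn}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
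\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Strong factorization for arbitrary Lie groups]{Strong factorization in Denjoy-Carleman classes for representations of arbitrary Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a strong factorization theorem for analytic, ultradifferentiable and smooth vectors of exponentially bounded representations of any connected Lie group. This settles in full the conjecture of Gimperlein, Kr\"otz and Lienau on analytic vectors, and the conjecture of Chaves et al.\ on smooth vectors. We characterize the Denjoy-Carleman classes for which factorization holds on all groups, and those for which it holds on $\R^d$. For each connected Lie group we also find the exact range of Gevrey classes, analytic or beyond, in which it holds.
\end{abstract}
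\maketitle

\section{Introduction}
Consider a representation $(\pi,E)$ of a connected real Lie group $G$ on a Fr\'echet space. Functions on $G$ with enough decay act on $E$ by
$$
\Pi(f)v=\int_G f(x)\pi(x)v\dd x ,
$$
and $\Pi(f)v$ inherits the regularity of $f$. The factorization problem asks for a converse. Dixmier and Malliavin \cite{DM} proved that every smooth vector is a finite sum of vectors $\Pi(f)v$ with $f\in\mathcal D(G)$ and $v$ smooth. One speaks of \emph{weak} factorization when finite sums are allowed, and of \emph{strong} factorization when one term suffices.

Gimperlein, Kr\"otz and Lienau \cite{GKL} obtained weak factorization for the space $E^\omega$ of analytic vectors of an $F$-representation, over an algebra $\mathcal A(G)$ of analytic functions with superexponential decay. They conjectured that strong factorization holds \cite[Conjecture 6.4]{GKL}. As evidence they treated Banach representations of $\R$ and indicated extensions to $\R^d$ and $SL_2(\R)$. Debrouwere, Prangoski and Vindas \cite{DPV} proved the conjecture for $\R^d$, along with its analogue for all Denjoy-Carleman classes subject to two conditions, called $(M.2)$ and $(M.2)^*$. Debrouwere, Huttener and Vindas \cite{DHV} settled the case of compact groups. Recently, Chaves et al.\ \cite{CDHVZ} proved strong factorization of smooth vectors for exponential solvable groups. They list the smooth and the analytic problem for general $G$ as open \cite[Conjectures 1.3 and 1.4]{CDHVZ}.

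In this article we prove both conjectures, and then determine how far the result extends in the scale of Denjoy-Carleman classes. The statements are given in Section \ref{s:main}. Theorem \ref{t:main} covers, on every connected Lie group, all classes that satisfy $(M.2)$ and contain the analytic class. On $\R^d$ it replaces $(M.2)^*$ in the main theorem of \cite{DPV} by a weaker growth condition. Theorem \ref{t:smooth} is the smooth version, and Theorem \ref{t:sharp} shows that the hypotheses just mentioned are necessary. On a particular group one may be able to go beyond analyticity, and Theorem \ref{t:gevrey} says exactly how far for the Gevrey sequences $p!^\sigma$. For instance, the critical index of a simply connected nilpotent group of step $s$ is $1-1/s$. We do not obtain a group-by-group classification for general weight sequences.

Two methods are used. The first one (Sections \ref{s:mult}--\ref{s:proof}) rests on the functional calculus of Cheeger, Gromov and Taylor \cite{CGT}, which was brought into this subject in \cite{GKL}, and on the idea from \cite{DPV} of dividing by a zero-free entire symbol. To combine them we take a matrix coefficient as initial datum for the wave equation and evaluate the solution at the identity. The result is a function of time with the same regularity and of exponential growth, so the division becomes a problem in one variable. The second method (Section \ref{s:nil}) handles nilpotent groups beyond analyticity. It is a quantitative form of Cohen's factorization argument \cite{Cohen}, with exponentials as in \cite{Sinclair}. The converse statements are proved in Section \ref{s:nec}, and Section \ref{s:alg} gives an application to convolution algebras.

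Our results beyond analyticity are related to the theory of entire vectors. Goodman \cite{Go69,Go71} developed that theory and constructed such vectors for nilpotent groups. Penney \cite{Penney} discovered that their density is governed by the type $R$ condition, which reappears below as the criterion for their factorization.

\section{Preliminaries}
Throughout, $E$ is a sequentially complete complex locally convex Hausdorff space and $\csn(E)$ is its set of continuous seminorms. For $c_j>0$, we write $v_j=O(c_j)$ in $E$ if $\{v_j/c_j\}$ is bounded. Constants may change from line to line.

Let $G$ be a connected Lie group of dimension $d$, with Lie algebra $\g$. We fix an inner product on $\g$ and an orthonormal basis $X_1,\dots,X_d$, viewed as left-invariant vector fields. For a word $\alpha=(\alpha_1,\dots,\alpha_n)$ put $|\alpha|=n$ and $X^\alpha=X_{\alpha_1}\cdots X_{\alpha_n}$. The left-invariant metric gives a left Haar measure ${\rm d}x$ and the distance $|x|$ from $x$ to the identity $1$. We have $|xy|\le|x|+|y|$ and $|x^{-1}|=|x|$. Volumes of balls, the modular function and $\|\operatorname{Ad}x\|$ grow at most exponentially \cite{Garding}. The group is of \emph{type $R$} if all $\ad X$, $X\in\g$, have purely imaginary spectrum; this is equivalent to polynomial volume growth \cite{Gui,Jenkins}.

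We use three Fr\'echet spaces $\Ce(G)\subset\LL\subset\MM$. They consist of the continuous functions, measurable functions and complex measures for which, respectively,
$$
\sup_x e^{\kappa|x|}|f(x)|,\qquad \|f\|_{2,\kappa}=\|e^{\kappa|\cdot|}f\|_{L^2},\qquad \|\mu\|_\kappa=\int e^{\kappa|x|}\dd|\mu|(x)
$$
is finite for all $\kappa\ge0$. The left and right regular representations are denoted by $\mathsf L$ and $\mathsf R$. On $\Ce(G)$ and on $\LL$ they are interchanged by $f\mapsto\check f$, where $\check f(x)=f(x^{-1})$. Unless stated otherwise, $\LL$ carries $\mathsf L$.

A \emph{weight sequence} is a positive sequence $M=(M_p)_{p\in\N}$ with $M_0=M_1=1$ whose quotients $m_p=M_p/M_{p-1}$ are non-decreasing and unbounded. Then $M_pM_q\le M_{p+q}$, and the associated function $\nu_M(t)=\sup_p\log(|t|^p/M_p)$ satisfies $\log t=o(\nu_M(t))$. Komatsu's condition \cite{Komatsu} reads
\begin{itemize}
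\item[$(M.2)$] $M_{p+q}\le C_0H^{p+q}M_pM_q$ for some $C_0,H\ge1$ and all $p,q$.
\end{itemize}
It is equivalent to each of the conditions $M_{2p}\le C^pM_p^2$ and $m_{2p}=O(m_p)$. It implies $m_p^p\le C^pM_p$ and $2\nu_M(t)\le\nu_M(Ht)+\log C_0$; see \cite{Komatsu,JGSS}.

\begin{lemma}\label{l:beurling}
Suppose that $M$ satisfies $(M.2)$ and $m_p/\log p\to\infty$, and let $0<h_p\to\infty$. There is a weight sequence $M'$ with the same two properties such that $m'_p=o(m_p)$ and $M_p/h_p^p=O(M'_p)$.
\end{lemma}
\begin{proof}
Take a non-decreasing unbounded sequence $r$ with $r_1=1$ and $r_p\le\min\{h_p,(m_p/\log p)^{1/2}\}$ for large $p$. Put $m_p'=\max_{j\le p}m_j/r_j$. Since $m_j/r_j\le Cm_{\lceil j/2\rceil}/r_{\lceil j/2\rceil}$, we get $m'_{2p}\le Cm'_p$. The other properties follow from $m_p/r_p\le m'_p\le\max\{m_k,m_p/r_k\}$, valid for all $k\geq 1$.
\end{proof}

\section{Ultradifferentiable vectors and the factorization theorems}\label{s:main}
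A \emph{representation} is a homomorphism $\pi$ from $G$ to the topological automorphisms of $E$ with continuous orbits $\gamma_v(x)=\pi(x)v$. We call it \emph{exponentially bounded} if for every bounded $B\subset E$ and $p\in\csn(E)$ there are $C,\kappa>0$ such that
\begin{equation}\label{e:exp}
p(\pi(x)v)\le Ce^{\kappa|x|},\qquad x\in G,\ v\in B.
\end{equation}
This includes Banach representations, $F$-representations \cite{GKL}, the projective and the inductive generalized proto-Banach representations of \cite{DPV}, and the representations of exponential type of \cite{CDHVZ} (see Lemma 2.2 there). \emph{All representations below are exponentially bounded.}

The integral $\Pi(\mu)v=\int\gamma_v\dd\mu$ exists for $\mu\in\MM$, and $\Pi(\mu*\mu')=\Pi(\mu)\Pi(\mu')$. The map $(\mu,v)\mapsto\Pi(\mu)v$ takes products of bounded sets to bounded sets. It is continuous in $\mu$, uniformly for $v$ in a bounded set, and it is sequentially continuous in $v$ by dominated convergence.

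Let $E^\infty$ be the space of smooth vectors and put $X^\alpha v=X^\alpha\gamma_v(1)$, so that $X^\alpha\gamma_v=\gamma_{X^\alpha v}$. A set $B\subset E^\infty$ is \emph{bounded in $E^{\{M\}}$} (Roumieu case) if, for some $h>0$,
\begin{equation}\label{e:class}
\{h^{|\alpha|}X^\alpha v/M_{|\alpha|}\mid v\in B,\ \alpha\text{ a word}\}\quad\text{is bounded in }E .
\end{equation}
It is \emph{bounded in $E^{(M)}$} (Beurling case) if this holds with $h$ replaced by $h_{|\alpha|}$ for some positive sequence $h_p\to\infty$. For Fr\'echet spaces the latter just means that \eqref{e:class} holds for all $h$. The spaces $E^{\{M\}}$ and $E^{(M)}$ are the unions of these sets; they are $G$-invariant. We write $[M]$ for either case. Where the two differ, the Beurling statement comes first and the Roumieu one follows in parentheses.

Let $\KK(G)$ and $\KK^{[M]}(G)$ be the spaces of smooth vectors and of vectors of class $[M]$ for the representation $\mathsf L\otimes\mathsf R$ of $G\times G$ on $\Ce(G)$. By the bound on $\operatorname{Ad}$, a smooth function $f$ lies in $\KK(G)$ as soon as all $X^\alpha f$ lie in $\Ce(G)$. For $G=\R^d$ our definitions agree with those of \cite{DPV}, by Proposition 4.1 there. Cauchy's estimates and Taylor's formula give $E^{\{p!\}}=E^\omega$ and $\KK^{\{p!\}}(G)=\mathcal A(G)$.

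\begin{lemma}\label{l:conv}
$(i)$ For $\psi\in\KK^{[M]}(G)$, the operator $\Pi(\psi)$ takes bounded subsets of $E$ to bounded subsets of $E^{[M]}$. The same holds for $\KK(G)$ and $E^\infty$.

$(ii)$ If $k_1,\check k_2\in\LL^{[M]}$, then $k_1*k_2\in\KK^{[M]}(G)$.
\end{lemma}
\begin{proof}
$(i)$ The map $f\mapsto\Pi(f)v$ is continuous and intertwines $\mathsf L$ with $\pi$.

$(ii)$ Convolution is continuous from $\LL\times\LL$ to $\Ce(G)$ by the Cauchy-Schwarz inequality, and $\mathsf L(x)\mathsf R(y)(k_1*k_2)=\mathsf L(x)k_1*\mathsf R(y)k_2$.
\end{proof}

We say that \emph{$G$ admits $[M]$-factorization} if, for every representation $(\pi,E)$ and every bounded set $B\subset E^{[M]}$, there are $\psi\in\KK^{[M]}(G)$ and a bounded set $B'\subset E^{[M]}$ with $\Pi(\psi)B'=B$. In that case, without taking linear spans,
$$
E^{[M]}=\Pi(\KK^{[M]}(G))E^{[M]}=\Pi(\KK^{[M]}(G))E .
$$
By Lemma \ref{l:conv}$(i)$ it is enough to find $\psi,\psi'\in\KK^{[M]}(G)$ and a bounded set $B''\subset E$ with $B=\Pi(\psi)\Pi(\psi')B''$. We can now state our main result.

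\begin{theorem}\label{t:main}
Let $M$ be a weight sequence satisfying $(M.2)$. A connected Lie group $G$ admits $[M]$-factorization in each of the following cases:
\begin{itemize}
\item[$(a)$] $G$ is arbitrary and $m_p/p\to\infty$ $(\inf_p m_p/p>0)$;
\item[$(b)$] $G$ is of type $R$ and $\inf_p m_p/p>0$;
\item[$(c)$] $G$ has a bi-invariant Riemannian metric and $m_p/\log p\to\infty$.
\end{itemize}
In particular, $E^\omega=\{\Pi(\psi)v\mid\psi\in\mathcal A(G),\ v\in E^\omega\}$ for every $F$-representation of $G$.
\end{theorem}

For a disconnected group one applies this to the identity component and extends $\psi$ by zero. Case $(c)$ contains the main theorem of \cite{DPV}, whose hypothesis $(M.2)^*$ forces $m_p\ge cp^\varepsilon$ for some $c,\varepsilon>0$. It also covers sequences such as $m_p=(1+\log p)^2$.

\begin{theorem}\label{t:smooth}
Let $(\pi,E)$ be a representation of a connected Lie group $G$ on a Fr\'echet space. Every bounded set $B\subset E^\infty$ equals $\Pi(\psi)B'$ for some $\psi\in\KK(G)$ and some bounded set $B'\subset E^\infty$.
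\end{theorem}

The conditions on $M$ in $(a)$ and $(c)$ cannot be relaxed.

\begin{theorem}\label{t:sharp}
Let $M$ be any weight sequence.
\begin{itemize}
\item[$(i)$] All connected Lie groups admit $[M]$-factorization if and only if $M$ satisfies $(M.2)$ and $m_p/p\to\infty$ $(\inf_p m_p/p>0)$.
\item[$(ii)$] $\R^d$, $d\ge1$, admits $[M]$-factorization if and only if $M$ satisfies $(M.2)$ and $m_p/\log p\to\infty$.
\end{itemize}
\end{theorem}

Let $s(G)$ be the least integer $s\ge1$ such that $G/C$ is nilpotent of step at most $s$ for some compact normal subgroup $C$. If there is none, put $s(G)=\infty$.

\begin{theorem}\label{t:gevrey}
For a connected Lie group $G$ and $\sigma>0$ the following are equivalent:
\begin{itemize}
\item[$(i)$] $G$ admits $[p!^\sigma]$-factorization.
\item[$(ii)$] $\KK^{[p!^\sigma]}(G)\ne\{0\}$.
\item[$(iii)$] In the Roumieu case, $\sigma\ge1-1/s(G)$. In the Beurling case, either $\sigma>1-1/s(G)$, or $\sigma=1$ and $G$ is of type $R$.
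\end{itemize}
\end{theorem}

The next two sections prepare the proofs of Theorems \ref{t:main} and \ref{t:smooth}.

\section{On a class of spectral multipliers}\label{s:mult}
The Laplace-Beltrami operator has the form $\Delta=-\sum_j(X_j^2+c_jX_j)$ with $c_j\in\R$. It is non-negative and essentially self-adjoint on $\mathcal D(G)$. Moreover, $\cos(t\sqrt\Delta)$ enlarges supports by a distance of at most $|t|$ \cite{CGT}. Fix an integer $\ell>d/4$ and put $n_0=4\ell+2$. Local elliptic regularity and left invariance give
\begin{equation}\label{e:sob}
\|f\|_{L^\infty}\le C\|(1+\Delta)^\ell f\|_{L^2}.
\end{equation}

Let $\UU$ be the algebra of even entire functions that decay faster than every power of $|z|$ on each horizontal strip. We set $\widehat F(t)=(2\pi)^{-1}\int F(\xi)e^{-it\xi}\dd\xi$, so that $F(z)=\int\widehat F(t)\cos(tz)\dd t$ for $F\in\UU$. The first lemma is essentially contained in \cite{CGT,GKL}.

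\begin{lemma}\label{l:kernel}
For $F\in\UU$ there is $k_F\in\KK(G)$ with $F(\sqrt\Delta)f(x)=\int k_F(y)f(xy)\dd y$, $f\in\mathcal D(G)$. We have $\check k_F=k_F$, $k_{F_1F_2}=k_{F_1}*k_{F_2}$, $\Delta k_F=k_{z^2F}$, and
\begin{equation}\label{e:kernel}
\sup_x e^{\kappa|x|}|k_F(x)|\le C_\kappa\sup_{|\Imm z|\le\kappa}(1+|z|)^{n_0}|F(z)|,\qquad\kappa\ge1 .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{e:sob} and its dual, $\|F(\sqrt\Delta)\|_{L^1\to L^\infty}\le C\sup_{\lambda\ge0}(1+\lambda^2)^{2\ell}|F(\lambda)|$ for any Borel function $F$. As $\Delta$ is left-invariant, real and self-adjoint, $F(\sqrt\Delta)$ has a symmetric kernel $k_F(x^{-1}y)$ with the same bound.

Let $F\in\UU$ and let $S$ be the supremum on the right of \eqref{e:kernel}. A contour shift gives $|\widehat F^{(j)}(t)|\le CSe^{-\kappa|t|}$ for $j\le4\ell$. Given $T\ge2$, multiply $\widehat F$ by an even cut-off that vanishes for $|t|\le T-1$, equals $1$ for $|t|\ge T$, and has derivatives bounded independently of $T$. By finite propagation speed this does not change the kernel on $|x|>T$. So $|k_F|\le C_\kappa Se^{-\kappa T}$ there, and \eqref{e:kernel} follows. The two remaining identities come from the spectral theorem. Applying \eqref{e:kernel} to all $z^{2j}F$ and using local elliptic regularity, we get $k_F\in\KK(G)$.
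\end{proof}

Next we construct symbols. The Gaussian regularization is taken from \cite[Proposition 6.2]{DPV}. Interpolating $\log(1+\nu_M)$ beforehand is what removes $(M.2)^*$.

\begin{lemma}\label{l:symbol}
If $m_p/\log p\to\infty$, there is an even entire function $\Phi$, real on $\R$, such that for every $\kappa>0$
$$
\tfrac12\nu_M(x/4)-C_\kappa\le\Ree\Phi(x+iy)\le2\nu_M(x)+C_\kappa,\qquad x\in\R,\ |y|\le\kappa .
$$
\end{lemma}
\begin{proof}
From $\nu_M(t)=\sum_{m_p\le t}\log(t/m_p)$ we see that $\log(1+\nu_M(t))=o(t)$. Let $a$ be the even continuous function that is constant on $[0,1]$, affine on each $[2^j,2^{j+1}]$, and has $a(2^j)=\log(1+\nu_M(2^{j-1}))$, $j\in\N$. Then $1+\nu_M(t/4)\le e^{a(t)}\le1+\nu_M(t)$, and the slopes of $a$ tend to $0$ at infinity. Put $\Phi(z)=\pi^{-1/2}\int e^{a(t)-(z-t)^2}\dd t$. By dominated convergence,
$$
e^{-a(x)}\Phi(x+iy)=\pi^{-1/2}\int e^{a(x+t)-a(x)}e^{-(t-iy)^2}\dd t\longrightarrow1
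$$
as $|x|\to\infty$, uniformly for $|y|\le\kappa$.
\end{proof}

The following division result is the key step. It does not use $(M.2)$.

\begin{proposition}\label{p:division}
Suppose that $m_p/\log p\to\infty$ and let $h>0$. There are $\delta>0$ and functions $F,P_1,P_2,\ldots\in\UU$ such that
\begin{equation}\label{e:F}
|F(z)|\le C_\kappa e^{-\delta\nu_M(\delta\Ree z)},\qquad|\Imm z|\le\kappa,
\end{equation}
for all $\kappa$, and with the following property. Let $(\pi,E)$ be a representation and let $B\subset E^\infty$ be such that
\begin{equation}\label{e:shift}
\{h^nX^\alpha v/M_n\mid v\in B,\ n\in\N,\ |\alpha|\le n+n_0\}\quad\text{is bounded in }E.
\end{equation}
Then $Tv=\lim_j\Pi(k_{P_j})v$ exists for $v\in B$, the set $TB$ is bounded in $E$, and $v=\Pi(k_F)^4\,Tv$.
\end{proposition}
\begin{proof}
\emph{Step 1: transfer to the real line.} Convolving indicator functions of balls on the right with a fixed test function, we obtain $\theta_r\in\mathcal D(G)$, $r\geq 1$, equal to $1$ for $|x|\le r$ and to $0$ for $|x|\ge r+1$, with each $X^\alpha\theta_r$ bounded uniformly in $r$. For $f\in C^\infty(G)$ put
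$$
u_f(t)=\big(\cos(t\sqrt\Delta)(\theta_rf)\big)(1),\qquad r>|t| .
$$
By finite propagation speed this does not depend on $r$. The function $u_f$ is smooth and even, $u_f(0)=f(1)$ and $u_f''=-u_{\Delta f}$. By \eqref{e:sob} and the volume bound, there is $c>0$ depending only on $G$ such that
\begin{equation}\label{e:wave}
|u_f(t)|+|u_f'(t)|\le Ce^{c|t|}\max_{|\alpha|\le n_0}\ \sup_{|x|\le|t|+2}|X^\alpha f(x)| .
\end{equation}
If these derivatives of $f$ grow at most exponentially, then
\begin{equation}\label{e:transfer}
\int_Gk_Q(x)f(x)\dd x=\int_\R\widehat Q(t)u_f(t)\dd t,\qquad Q\in\UU .
\end{equation}
Indeed, this holds for $\theta_rf$ by the spectral theorem, and \eqref{e:wave} allows us to let $r\to\infty$.

Fix $p\in\csn(E)$ and take $f=\langle v',\gamma_v\rangle$, where $v\in B$ and $v'\in E'$, $|v'|\le p$. Apply \eqref{e:exp} to the set \eqref{e:shift}, and \eqref{e:wave} to $\Delta^jf$. This gives
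$$
|u_f^{(n)}(t)|\le CL^nM_ne^{(b-1)|t|},\qquad n\in\N .
$$
Here $C$ and $b>1$ are independent of $v$ and $v'$, while $L$ depends only on $G$ and $h$.

\emph{Step 2: an a priori estimate.} We use a Fourier-Laplace transform, as was done for $G=\R$ in \cite[Section 6]{GKL} and \cite[Section 3]{CDHVZ}. Write $\nu=\nu_M$ and $\Lambda(z)=e^{4\Phi(0)-4\Phi(4z)}$. Then $\Lambda=O(e^{-2\nu(\Ree z)})$ on each strip, so $|\widehat\Lambda^{(n)}(t)|\le C_\kappa2^nM_ne^{-\kappa|t|}$ for every $\kappa$. The function $\vartheta(t)=\int_{-\infty}^t\widehat\Lambda$ satisfies $\vartheta(t)+\vartheta(-t)=1$ and decays superexponentially at $-\infty$. Put $g(t)=e^{-bt}\vartheta(t)u_f(t)$. Since $b^j\le e^{\nu(b)}M_j$, Leibniz' rule gives $|g^{(n)}(t)|\le C(L+3)^nM_ne^{-|t|}$. Hence
$$
|\widehat g(\xi)|\le Ce^{-\nu(\delta_0\xi)},\qquad\delta_0=1/(L+3).
$$
Both $\widehat Q$ and $u_f$ are even, so \eqref{e:transfer} and a contour shift yield
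\begin{equation}\label{e:laplace}
\langle v',\Pi(k_Q)v\rangle=2\int\widehat Q(t)e^{bt}g(t)\dd t=2\int Q(\xi-ib)\widehat g(\xi)\dd\xi .
\end{equation}
Taking the supremum over $v'$, we find
\begin{equation}\label{e:apriori}
\sup_{v\in B}p(\Pi(k_Q)v)\le C\int|Q(\xi-ib)|e^{-\nu(\delta_0\xi)}\dd\xi,\qquad Q\in\UU .
\end{equation}
Note that $\delta_0$ does not depend on $p$.

\emph{Step 3: division.} Put $P(z)=e^{\Phi(\delta_0z)/4}$ and $F(z)=e^{-\Phi(\delta_0z)/16}$. Then \eqref{e:F} holds, $F^4P=1$, and $P=O(e^{\nu(\delta_0\Ree z)/2})$ on each strip. The functions
$$
S_j(z)=\int_{-j}^j\Lambda(z-t)\dd t\Big/\int_\R\Lambda(t)\dd t
$$
are even and tend to $1$ pointwise. On each strip they are uniformly bounded, and each of them is $O(e^{-2\nu(\Ree z/2)})$. So $P_j=PS_j\in\UU$. By \eqref{e:apriori} and dominated convergence, $\Pi(k_{P_j})v$ is a Cauchy sequence, bounded uniformly for $v\in B$. Let $Tv$ be its limit. Then
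$$
\Pi(k_F)^4\,Tv=\lim_j\Pi(k_{F^4P_j})v=\lim_j\Pi(k_{S_j})v .
$$
By \eqref{e:laplace}, $\langle v',\Pi(k_{S_j})v\rangle\to2\int\widehat g=2g(0)=\langle v',v\rangle$. So the last limit is $v$.
\end{proof}

\section{Iterates of the Laplacian}\label{s:iter}
Lemma \ref{l:kernel} controls $\Delta^jk_F$, but we need all derivatives of $k_F$. We use a commutator argument in the tradition of Nelson \cite{Nelson} and Goodman \cite{Go69}, keeping track of the size of the commutator terms.

For ideals $\fa_1,\dots,\fa_n$ of $\g$, each with an inner product, and $u\in\KK(G)$, let $D_{\fa_1}\cdots D_{\fa_n}u$ be the tensor-valued function $(Y_1,\dots,Y_n)\mapsto Y_1\cdots Y_nu$, $Y_i\in\fa_i$. Tensors carry the Hilbert-Schmidt norm. We write $D=D_\g$ for the fixed inner product on $\g$, and $\|\cdot\|=\|\cdot\|_{2,\kappa}$. Call $\varepsilon\ge0$ \emph{admissible for $\fa$} if there are constants $C_\kappa$, and a constant $L$ independent of $\kappa$, with the following property. For all $\kappa\geq 0$, $u\in\KK(G)$, $\lambda>0$ and $N\ge1$, the bounds $\|\Delta^ju\|\le\lambda^{2j}$, $0\le j\le N$, imply
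$$
\|D_\fa^n\Delta^ju\|\le\lambda^{2j}(L\lambda+\varepsilon N+C_\kappa)^n,\qquad n+j\le N .
$$

\begin{proposition}\label{p:iter}
Some $\varepsilon$ is admissible for $\g$. If $G$ is of type $R$, every $\varepsilon>0$ is admissible. If the metric is bi-invariant, $\varepsilon=0$ is admissible.
\end{proposition}
\begin{proof}
Let $S=D_{\fa_1}\cdots D_{\fa_n}$ and suppose that $\ad X_j+(\ad X_j)^*$ has norm at most $\eta$ on each $\fa_i$. We have $SX_j=(X_j-A_j)S$, where $A_j$ is the sum of the transposes of $\ad X_j$ acting on the $n$ tensor factors. Since $|x|$ is Lipschitz, integration by parts gives
$$
|((X_j-A_j)U,V)+(U,(X_j-A_j)V)|\le(\eta n+C_\kappa)\|U\|\|V\| .
$$
Take $U=Su$ and $V=SX_ju$ and sum over $j$. We get
$\|SDu\|^2\le\|Su\|\|S\Delta u\|+(\sqrt d\,\eta n+C_\kappa)\|Su\|\|SDu\|$, and therefore
\begin{equation}\label{e:energy}
\|SDu\|\le(\|Su\|\|S\Delta u\|)^{1/2}+(\sqrt d\,\eta n+C_\kappa)\|Su\| .
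\end{equation}
Apply this with $S=D^n$ to the functions $\Delta^ju$. Induction on $n$ shows that $\sqrt d\,\eta$ is admissible, with $L=1$. This proves the first and the last assertion.

Let $G$ be of type $R$, and choose a composition series of the $\g$-module $\g$. On each irreducible quotient the image of $\g$ is reductive, its semisimple part is compact, and its centre acts semisimply with imaginary eigenvalues. So $\g$ acts on the quotient by skew operators for some inner product. We show by induction along the series that every $\varepsilon>0$ is admissible for each of its ideals. This property does not depend on the inner product on the ideal.

Let $\fb\subset\fa$ be consecutive ideals and assume the claim for $\fb$. Take an adapted basis of $\fa$ in which all $\ad X$ are block triangular with skew diagonal blocks. Multiply the vectors in the $i$-th block below the top one by $t^i$, $t\ge1$, and declare the new basis orthonormal. The off-diagonal blocks become $O(1/t)$. Given $\eta>0$, we fix $t$ so large that \eqref{e:energy} holds with this $\eta$ for all products of $D_\fa$ and $D_\fb$.

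Put $a(n,k,j)=\|D_\fa^nD_\fb^k\Delta^ju\|$. In $D_\fa^nD_\fa D_\fb^k$, split the middle factor into $D_\fb$ and the top block. Commute the top block to the right of $D_\fb^k$ and apply \eqref{e:energy}. For $n+k+j<N$ this gives
\begin{multline*}
a(n+1,k,j)\le K\big(a(n,k,j)\,a(n,k,j+1)\big)^{1/2}\\
+(K\eta N+C_\kappa+Kk)\,a(n,k,j)+a(n,k+1,j),
\end{multline*}
with $K$ independent of $t$ and $\eta$. By hypothesis $a(0,k,j)\le\lambda^{2j}\beta^k$, where $\beta=L'\lambda+\eta e^{-1/\eta}N+C'_\kappa$. Put $\gamma=K\lambda+K\eta N+C_\kappa$ and $q=1+1/(\eta N)$. Then $\gamma+Kk\le\gamma q^k$ and $q^n\le e^{1/\eta}$, so induction on $n$ gives
$$
a(n,k,j)\le\lambda^{2j}\beta^kq^{nk}(\gamma+e^{1/\eta}\beta)^n,\qquad n+k+j\le N .
$$
Take $k=0$, and note that passing back to $t=1$ only decreases the left side. Thus $(K+1)\eta$ is admissible for $\fa$ with an inner product that does not depend on $\eta$.
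\end{proof}

\section{Proof of the factorization theorem}\label{s:proof}
\begin{proof}[Proof of Theorem \ref{t:main}]
In case $(c)$ we use a bi-invariant metric. Let $B$ be bounded in $E^{[M]}$. Then $B$ is bounded in $E^{\{M'\}}$, where $M'$ comes from Lemma \ref{l:beurling} ($M'=M$). By $(M.2)$, condition \eqref{e:shift} holds for $M'$ and some $h$. Proposition \ref{p:division} gives $B=\Pi(k*k)^2\,TB$ with $k=k_F$ and $TB$ bounded. By Lemma \ref{l:conv} and $\check k=k$, it remains to show that $k$ is of class $[M]$ for $(\mathsf R,\LL)$.

By \eqref{e:F} and $(M.2)$, there is $\delta'>0$ such that $F=O(e^{-2\nu_{M'}(\delta'\Ree z)})$ on every strip. Applying \eqref{e:kernel} to $z^{2j}F$, we get $\|\Delta^jk\|_{2,\kappa}\le C_\kappa L^{2j}M'_{2j}$ with $L$ independent of $\kappa$. We use the definition of admissibility with $N=n$ and $\lambda=Lm'_{2n}$. For each $\varepsilon$ admissible for $\g$, it gives
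$$
\|D^nk\|_{2,\kappa}\le C_\kappa(L_\varepsilon m'_n+\varepsilon n+C_{\kappa,\varepsilon})^n .
$$
Now apply Proposition \ref{p:iter} and $m_n^n\le C^nM_n$. In the Roumieu case,
$$
\limsup_{n\to\infty}\big(\|D^nk\|_{2,\kappa}/M_n\big)^{1/n}
$$
is bounded independently of $\kappa$. In the Beurling case it is at most $C\limsup_n\varepsilon n/m_n$. This is $0$ under $(a)$, arbitrarily small under $(b)$, and $0$ under $(c)$, where $\varepsilon=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:smooth}]
Let $p_1\le p_2\le\cdots$ define the topology of $E$. Choose a weight sequence with $m_n\ge n$ such that $M_n\ge p_n(X^\alpha v)$ for $n\ge2$, $|\alpha|\le n+n_0$ and $v\in B$. Then \eqref{e:shift} holds with $h=1$. Take $\psi=k_F*k_F$ and $B'=\Pi(\psi)TB$.
\end{proof}

\begin{remark}\label{r:commute}
In the situation of Theorem \ref{t:main}, suppose that $E$ is a representation of $G\times G'$ and that $B$ is bounded in $E^{[M]}$ for this product. Then $B=\Pi(\psi)^2\,TB$ with $\psi\in\KK^{[M]}(G)$ and with $TB$ bounded in $E^{[M]}$ for $G'$.

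To see this, apply Proposition \ref{p:division} to the set of all $h^{|\beta|}X^\beta v/M'_{|\beta|}$, where $v\in B$ and $\beta$ is a word in a basis of $\g'$. By $(M.2)$ it satisfies \eqref{e:shift} for small $h$. Hence $X^\beta\Pi(k_{P_j})v=\Pi(k_{P_j})X^\beta v\to TX^\beta v$. Passing to the limit in the identities $\pi(\exp tX)w-w=\int_0^t\pi(\exp\tau X)Xw\dd\tau$, $X\in\g'$, we see that $Tv$ is smooth for $G'$ and that $X^\beta Tv=TX^\beta v$.
\end{remark}

\section{Factorization beyond analyticity}\label{s:nil}
In this section $0<\sigma<1$ and $\rho=1/(1-\sigma)$. Until Subsection \ref{ss:general}, $G$ is simply connected and nilpotent of step $s$.

\subsection{Entire extensions of orbits}
Let $\g=\g_1\supset\g_2\supset\cdots$ be the lower central series. Choose the basis and integers $d_i$ so that $\g_k$ is spanned by the $X_i$ with $d_i\ge k$. The exponential map identifies $G$ with $\R^d$ and its complexification with $\C^d$. Then $z^{-1}=-z$. If the $j$-th coordinates are given weight $d_j$, the $i$-th coordinate of a product is a polynomial of weighted degree at most $d_i$. Put $\langle z\rangle=\max_i|z_i|^{1/d_i}$. Guivarc'h's comparison of $\langle\cdot\rangle$ with word length \cite{Gui} (see also \cite{Breuillard}) says that, for $x\in\R^d$ and $z\in\C^d$,
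\begin{equation}\label{e:gui}
1+\langle x\rangle\asymp1+|x|,\qquad
1+\langle z\rangle\asymp1+\inf\Big\{\sum|Y_j|\ \Big|\ z=e^{Y_1}\cdots e^{Y_m},\ Y_j\in\g_\C\Big\}.
\end{equation}

A \emph{gauge} is a function $W$ on $[0,\infty)$ with $W(0)=0$ such that $W(t)/t^\rho$ is positive and non-increasing and $W(t)/t^{\rho_0}$ is non-decreasing, for some $\rho_0\in(1,\rho]$. Put
$$
U_i(t)=W(t^{1/d_i}),\qquad\Omega(z)=\sum_iU_i(|z_i|)\asymp W(\langle z\rangle).
$$
Then $\Omega(z+w)\le C(\Omega(z)+\Omega(w))$ and $|x|=o(\Omega(x))$ at infinity. For $A>0$, let $E^{W,A}$ consist of the $v\in E$ whose orbit has an entire extension with $\sup_ze^{-A\Omega(z)}p(\gamma_v(z))<\infty$ for all $p\in\csn(E)$. With these seminorms it is sequentially complete. As in Lemma \ref{l:conv}, the map $(f,v)\mapsto\Pi(f)v$ is bounded from $\LL^{W,A}\times E$ to $E^{W,A}$.

\begin{lemma}\label{l:gauge}
Every bounded subset of $E^{[p!^\sigma]}$ is bounded in some $E^{W,A}$, where $W(t)=o(t^\rho)$ and $\rho_0\in(1,\rho)$ may be prescribed $(W(t)=t^\rho)$. For such $W$ and all $A$, we have $\LL^{W,A}\subset\LL^{[p!^\sigma]}$.
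\end{lemma}
\begin{proof}
For $v$ in the given set we have $p(X^\alpha v)\le C_p\varepsilon_n^nn!^\sigma$, $n=|\alpha|$, with $\varepsilon_n\to0$ ($\varepsilon_n$ constant). The series
\begin{equation}\label{e:taylor}
\sum_{n_1,\dots,n_m}\frac{Y_1^{n_1}\cdots Y_m^{n_m}v}{n_1!\cdots n_m!}
\quad\text{is dominated by}\quad
C_p\sum_n\frac{(\sqrt d\,\varepsilon_n\sum|Y_j|)^n}{n!^{1/\rho}} .
\end{equation}
For real $Y_j$ its sum is $\gamma_v(e^{Y_1}\cdots e^{Y_m})$, by Taylor's formula. The case $m=1$ gives the entire extension, and the identity then persists for complex $Y_j$. By \eqref{e:gui}, $p(\gamma_v(z))\le C_pe^{S(\langle z\rangle)}$, where $S$ is positive, increasing, independent of $p$, and $S(t)=o(t^\rho)$ ($S(t)=O(t^\rho)$). In the Beurling case take
$W(t)=\sup_{r\ge1}S(r)\min\{(t/r)^\rho,(t/r)^{\rho_0}\}$.

Conversely, let $f\in\LL^{W,A}$. Apply Cauchy's estimate to $\gamma_f(e^{t_1X_{\alpha_1}}\cdots e^{t_nX_{\alpha_n}})$ on the polydisc $|t_j|\le hn^{-\sigma}$. By \eqref{e:gui}, its mixed derivative at $0$ is $O\big((n^\sigma/h)^ne^{CW(hn^{1/\rho})}\big)$ in $\LL$. The last exponent is $o(n)$ for every $h$ ($O(n)$ for $h=1$).
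\end{proof}

\subsection{An approximate identity}
From now on we assume that either $\rho_0>s$, or else $\rho_0=\rho=s\ge2$ and $W(t)=t^s$. We call the latter the \emph{critical case}. Let $I=\{i\mid d_i<\rho_0\}$ and split $x=(x',x'')$, with $x'\in\R^I$. The variables $x''$ occur only in the critical case, where they parametrize the central subgroup $\g_s$. There is $q>1$ such that, for $i\in I$, the function $U_i(t)/t^q$ is non-decreasing and $U_i(t)/t^\rho$ is non-increasing.

Let $\zeta(x,w)\in\C^d$ be polynomial in $x$ and in further weighted variables $w$. Suppose that $\zeta_i$ has weighted degree at most $d_i$ and that $\zeta(x,0)=0$. Every monomial then contains a variable from $w$, and so none from $x''$. Young's inequality gives $\langle\zeta\rangle\le\varepsilon\langle x'\rangle+C_\varepsilon(1+\langle w\rangle)$. Hence, for all $\varepsilon>0$,
\begin{equation}\label{e:young}
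\Omega(\zeta(x,w))\le\varepsilon\Omega(x')+C_\varepsilon(1+\Omega(w)).
\end{equation}

\begin{lemma}\label{l:g}
There are $a_0,b_0>0$ and an even entire function $g$ on $\C^I$ with $g(0)=1$, $0\le g\le1$ on $\R^I$, and $|g(x+iy)|\le Ce^{-a_0\Omega(x)+b_0\Omega(y)}$.
\end{lemma}
\begin{proof}
It suffices to treat one variable and $U=U_i$. Let $g_0(z)=1-(1-z^{-2}\sin^2z)^m$ with $2m>\rho$. Then $\log|g_0(z)|\le C\min\{|z|^{2m},|z|\}$. On $\R$ we have $0\le g_0\le1$ and $\sup_{|x|\ge1}g_0(x)<1$. Put
$$
g(z)=\prod_{j\ge0}g_0(2^{-j}z)^{\lfloor U(2^j)\rfloor}.
$$
Summing two geometric series gives $\log|g(z)|\le CU(|z|)$. For large real $x$, the factor with $2^j\le|x|<2^{j+1}$ gives $\log g(x)\le-cU(|x|)$. Apply the two-constants theorem in the half-discs with centre $x$ and radius $|x|/2$. For some $\varepsilon,c'>0$ it gives $\log|g(x+iy)|\le-c'U(|x|)$ when $|x|$ is large and $|y|\le\varepsilon|x|$. When $|y|>\varepsilon|x|$, we have $U(|x+iy|)\le CU(|y|)$.
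\end{proof}

Fix a real even Schwartz function $V$ on $\R$ such that $2\pi\widehat V$ equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. It is entire and $|V(z)|\le Ce^{2|\Imm z|}$. For real $N\ge1$ and $i\in I$, define $r_i$ by $U_i(r_i)=N$ and put $\lambda_i=N/r_i$. Then $\lambda_i\to\infty$ as $N\to\infty$, and $\lambda_i\le CN$. Distinguishing $t\le\varepsilon r_i$ and $t>\varepsilon r_i$, we find
\begin{equation}\label{e:lambda}
\lambda_it\le\varepsilon N+\varepsilon^{1-\rho}U_i(t),\qquad t\ge0,\ 0<\varepsilon\le1 .
\end{equation}
We define real symmetric measures on $G$, carried by $\R^I$, by
$$
\mu_N=g(x')\prod_{i\in I}\lambda_iV(\lambda_ix_i)\dd x' .
$$
Let $\delta$ now denote the unit mass at the identity.

\begin{lemma}\label{l:approx}
Let $(\pi,E)$ be a representation and $A>0$.
\begin{itemize}
\item[$(i)$] There is a symmetric measure $\omega\in\MM$, carried by the centre, such that $\Pi(\omega)v=v$ for all $v\in E^{W,A}$, and such that for each $\varepsilon>0$ we have $\omega*\mu_N=O(e^{\varepsilon N})$ in some $\LL^{W,A'}$.
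\item[$(ii)$] There are $c,A'>0$ such that $\Pi(\delta-\mu_N)v=O(e^{-cN})$ in $E^{W,A'}$, uniformly for $v$ in any bounded subset of $E^{W,A}$. They do not depend on the representation.
\item[$(iii)$] For $a,b>0$ there is $A'$ with the following property. Any family of vectors $v_j$ that is $O(e^{-aN_j})$ in $E$ and $O(e^{bN_j})$ in $E^{W,A}$, where $N_j\ge1$, is $O(e^{-aN_j/2})$ in $E^{W,A'}$.
\end{itemize}
\end{lemma}
\begin{proof}
$(i)$ Outside the critical case take $\omega=\delta$. In the critical case let $g_*$ be an even entire function of $x''$, real for real arguments, with $g_*(0)=1$ and $|g_*(x''+iy'')|\le Ce^{-|x''|_1^{2/3}+|y''|_1}$, where $|\cdot|_1$ is the $\ell^1$-norm. The Fourier transform of a suitable Gevrey test function of order less than $3/2$ will do. Put
$\omega=g_*(x'')\prod_{i\notin I}\lambda V(\lambda x_i)\dd x''$.
For $v'\in E'$, the function $g_*\langle v',\gamma_v\rangle$ on $\g_s$ is integrable, because $1/s<2/3$. It has exponential type bounded in terms of $A$. By the Paley-Wiener theorem, $\Pi(\omega)v=v$ on $E^{W,A}$ once $\lambda$ is large.

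In both cases the density $\chi_N$ of $\omega*\mu_N$ is the product of the densities in $x'$ and $x''$. By \eqref{e:lambda},
$$
|\chi_N(w)|\le C\exp\big(\varepsilon N-a_0\Omega(\Ree w')-|\Ree w''|_1^{2/3}+C_\varepsilon\Omega(\Imm w)\big).
$$
Insert $w=z^{-1}x=x+\zeta(x,z)$, and apply \eqref{e:young} with a parameter that is small compared with $1/C_\varepsilon$. For some $a_1,A'>0$ we get
$$
|\chi_N(z^{-1}x)|\le C\exp\big(\varepsilon N-a_1\Omega(x')-|x''|_1^{2/3}+A'\Omega(z)\big).
$$
By \eqref{e:gui} the right side decays superexponentially in $|x|$, which proves $(i)$.

$(ii)$ Let $|v'|\le p$ and $z\in\C^d$, and put $f(w)=g(w)\langle v',\gamma_v(zw)\rangle$ for $w\in\C^I$. We have $\gamma_v(z(x+iy))=\pi(x)\gamma_v(\zeta)$ with $\zeta=x^{-1}z(x+iy)$, and $\zeta$ vanishes for $y=z=0$. So \eqref{e:exp} and \eqref{e:young} give
$$
|f(x+iy)|\le C_p\exp\big(A'\Omega(z)-a_0\Omega(x)/2+b'\Omega(y)\big),
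$$
where $A'$ and $b'$ depend only on $A$. Choose $\theta\in(0,1)$ with $b'\theta^q\le\theta/2$. Let $\xi\in\R^I$ satisfy $\xi^*:=\max_j|\xi_j|/\lambda_j\ge1$. In a coordinate $j$ where the maximum is attained, shift the contour to height $\pm\theta r_j$. Since $U_j(\theta r_j)\le\theta^qN$, this gives
$|\widehat f(\xi)|\le C_pe^{A'\Omega(z)-\theta N\xi^*/2}$. By the choice of $V$,
$$
\Big|\Big\langle v',\gamma_v(z)-\int\gamma_v(zx)\dd\mu_N(x)\Big\rangle\Big|\le C\int_{\xi^*\ge1}|\widehat f(\xi)|\dd\xi\le C_pe^{A'\Omega(z)-\theta N/4}.
$$
The integral on the left converges locally uniformly in $z$, so it is the entire extension of the orbit of $\Pi(\mu_N)v$.

$(iii)$ Take $L\ge1$ with $cL\ge a+b$ and write $v_j=\Pi(\omega*\mu_{LN_j})v_j+\Pi(\delta-\mu_{LN_j})v_j$. Apply $(i)$ with $\varepsilon=a/(2L)$ to the first term and $(ii)$ to the second.
\end{proof}

\subsection{An infinite product}
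\begin{proposition}\label{p:cohen}
For every bounded set $B\subset E^{W,A}$ there are $A'>0$, a function $k$ with $k,\check k\in\LL^{W,A'}$, and a bounded set $B'\subset E^{W,A'}$ such that $B=\Pi(k)B'$.
\end{proposition}
\begin{proof}
\emph{Step 1: the factors.} The norms $\|\mu_N\|_0$ are bounded. For each $\kappa$ we have $\int(e^{\kappa|x|}-1)\dd|\mu_N|\to0$, because $(e^{\kappa|x|}-1)g(x)$ is bounded, continuous and zero at the origin. This has two consequences. First, there is $K$ such that $\limsup_N(2+\|\mu_N\|_\kappa)^2<K$ for all $\kappa$. Second, left convolution by $\mu_N$, conjugated by $e^{\kappa|\cdot|}$, differs from a self-adjoint operator on $L^2(G)$ by $o(1)$ in norm. So $Q_N=(\delta-\mu_N)*(\delta-\mu_N)$ differs in the same sense from a non-negative operator, and
\begin{equation}\label{e:semigroup}
\|\exp(-tQ_N)*f\|_{2,\kappa}\le e^{o(1)t}\|f\|_{2,\kappa},\qquad t\ge0,\quad N\to\infty .
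\end{equation}
Exponentials are taken in the convolution algebra $\MM$.

Choose $\omega$ by Lemma \ref{l:approx}$(i)$, so that $\Pi(\omega)v=v$ on $B$. Keeping $\omega$ fixed, enlarge $A$ so that $\omega*\mu_N=O(e^{N/3})$ in $\LL^{W,A}$. Let $c$ be given by Lemma \ref{l:approx}$(ii)$ for this $A$. Fix $H\ge\max\{2,4/c\}$ and $\tau>0$ with $K\tau\le\min\{c/4,1/6\}$. Put
$$
N_j=H^j,\qquad t_j=\tau N_j,\qquad T_j=t_1+\dots+t_j\le2t_j,\qquad u_j^\pm=\exp(\pm t_jQ_{N_j}).
$$
The $u_j^\pm$ are symmetric and $u_j^-*u_j^+=\delta$. Expanding the exponentials, and using $\delta-Q_N=\mu_N*(2\delta-\mu_N)$, we can write
$$
u_j^\pm=\delta+a_j^\pm*(\delta-\mu_{N_j})=e^{\pm t_j}\delta+\mu_{N_j}*b_j^\pm .
$$
For each $\kappa$, the norms $\|\cdot\|_\kappa$ of $u_j^\pm$, $a_j^\pm$ and $b_j^\pm$ are at most $e^{Kt_j}$ for all but finitely many $j$.

Consider the product of $u_1^\pm,\dots,u_J^\pm$, with a common sign and in any order. Expand it according to the leftmost factor that does not contribute its scalar part. It equals $e^{\pm T_J}\delta+\phi$, where $\phi=\sum_{j\le J}\mu_{N_j}*\beta_j$ and $\|\beta_j\|_\kappa\le C_\kappa e^{KT_J}\le C_\kappa e^{N_J/3}$. Right convolution commutes with $\mathsf L$, so
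\begin{equation}\label{e:growth}
\omega*\phi=O(e^{N_J})\quad\text{in }\LL^{W,A}.
\end{equation}

\emph{Step 2: the vector.} For $v\in B$ let $w_J=\Pi(u_J^+*\dots*u_1^+)v$. All estimates below are uniform in $v$. By \eqref{e:growth}, $w_J=e^{T_J}v+\Pi(\omega*\phi)v=O(e^{N_J})$ in $E^{W,A}$. Lemma \ref{l:approx}$(ii)$ then shows that, in $E$,
$$
w_J-w_{J-1}=\Pi(a_J^+)\Pi(\delta-\mu_{N_J})w_{J-1}=O(e^{Kt_J-cN_J+N_{J-1}})=O(e^{-cN_J/2}).
$$
By Lemma \ref{l:approx}$(iii)$, $w_J$ converges in some $E^{W,A'}$, and the limits $w$ form a bounded set $B'$ there.

\emph{Step 3: the function.} Let $f_J=\omega*(u_J^-*\dots*u_1^--e^{-T_J}\delta)$. The function $\check f_J$ is given by the same formula with the factors reversed. By \eqref{e:growth} both are $O(e^{N_J})$ in $\LL^{W,A}$. We have
$$
f_J-f_{J-1}=a_J^-*(\delta-\mu_{N_J})*f_{J-1}+e^{-T_{J-1}}\,\omega*(u_J^--e^{-t_J}\delta).
$$
The first term is $O(e^{-cN_J/2})$ in $\LL$, as in Step 2. For the second we use
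$$
\omega*(u_J^--e^{-t_J}\delta)=\int_0^{t_J}e^{t-t_J}\exp(-tQ_{N_J})*(2\delta-\mu_{N_J})*\omega*\mu_{N_J}\dd t .
$$
By \eqref{e:semigroup} and Lemma \ref{l:approx}$(i)$, this is $O(e^{\varepsilon N_J})$ in $\LL$ for every $\varepsilon>0$. Since $T_{J-1}\ge\tau N_J/H$, we get $f_J-f_{J-1}=O(e^{-aN_J})$ in $\LL$ for some $a>0$. The same then holds for $\check f_J-\check f_{J-1}$. By Lemma \ref{l:approx}$(iii)$, both $f_J$ and $\check f_J$ converge in some $\LL^{W,A'}$. Let $k=\lim\check f_J$. Finally,
$$
v=\Pi(\omega*u_1^-*\dots*u_J^-)w_J=\Pi(\check f_J)w_J+e^{-T_J}\Pi(\omega)w_J\longrightarrow\Pi(k)w.\qedhere
$$
\end{proof}

\begin{corollary}\label{c:nil}
A simply connected nilpotent group of step $s$ admits $[p!^\sigma]$-factorization if $\rho>s$ $(\rho\ge s)$.
\end{corollary}
\begin{proof}
Choose $W$ by Lemma \ref{l:gauge}, with $\rho_0>s$ unless $\rho=s$. Apply Proposition \ref{p:cohen} four times. By Lemmas \ref{l:gauge} and \ref{l:conv}$(ii)$, the resulting functions satisfy $k_1*k_2,\ k_3*k_4\in\KK^{[p!^\sigma]}(G)$.
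\end{proof}

\subsection{Compact extensions}\label{ss:general}
Let $G$ again be any connected Lie group. Let $s_0\geq 1$ be the largest integer with $s_0<\rho$ ($s_0\le\rho$). For $\sigma<1$, condition $(iii)$ of Theorem \ref{t:gevrey} says that $s(G)\le s_0$.

A connected group acts trivially on a normal torus. Hence, if $\fc$ is the Lie algebra of a compact normal subgroup, there are decompositions into ideals
\begin{equation}\label{e:structure}
\fc=\fk\oplus\ft,\qquad\g=\fk\oplus\fn,\qquad\fk\text{ compact semisimple},\quad\ft\subset\fn\text{ central}.
\end{equation}
If $\g/\fc$ is nilpotent, so is $\fn$. In particular, $s(G)<\infty$ implies type $R$.

\begin{lemma}\label{l:fixed}
Let $\fn\subset\g$ be a nilpotent subalgebra, $Y\in\fn_{s_0+1}$ and $v\in E^{[p!^\sigma]}$. If $t\mapsto\pi(\exp tY)v$ is bounded on $\R$, it is constant.
\end{lemma}
\begin{proof}
Apply Lemma \ref{l:gauge} to the simply connected group of $\fn$. For complex $t\to\infty$ we have $\langle tY\rangle=O(|t|^{1/(s_0+1)})$, so $\Omega(tY)=o(|t|)$. An entire function of exponential type zero that is bounded on $\R$ is constant.
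\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gevrey}, $(iii)\Rightarrow(i)$]
For $\sigma\ge1$ use Theorem \ref{t:main}$(a)$ and $(b)$. Let $\sigma<1$ and $s(G)\le s_0$. In \eqref{e:structure} we then have $\fn_{s_0+1}\subset\ft$, so $Z=\overline{\exp\fn_{s_0+1}}$ is a central torus. By Lemma \ref{l:fixed} we may replace $E$ by its closed subspace of $Z$-fixed vectors.

The universal cover of $G/Z$ is $G_1\times G_2$, with $G_1$ compact and $G_2$ simply connected nilpotent of step at most $s_0$. Summing over the fibres of the covering and lifting to $G$ gives a continuous map $\Ce(G_1\times G_2)\to\Ce(G)$. It respects left and right translations and, with suitable Haar measures, it preserves $\Pi$. So we may assume that $G=G_1\times G_2$.

Let $B$ be bounded in $E^{[p!^\sigma]}$. Theorem \ref{t:main}$(c)$ and Remark \ref{r:commute} give $B=\Pi(\psi_1)^2\,TB$, with $\psi_1\in\KK^{[p!^\sigma]}(G_1)$ and $TB$ bounded in $E^{[p!^\sigma]}$ for $G_2$. Corollary \ref{c:nil} gives $TB=\Pi(\psi_2)\Pi(\psi_2')B''$, with $\psi_2,\psi_2'\in\KK^{[p!^\sigma]}(G_2)$ and $B''$ bounded. Hence $B=\Pi(\psi_1\otimes\psi_2)\Pi(\psi_1\otimes\psi_2')B''$.
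\end{proof}

\section{Necessity of the conditions}\label{s:nec}
The trivial representation shows that $[M]$-factorization forces $\KK^{[M]}(G)\ne\{0\}$. This gives $(i)\Rightarrow(ii)$ in Theorem \ref{t:gevrey}. We also need a classical fact. If an entire function $F\not\equiv0$ is bounded on every horizontal strip, then
\begin{equation}\label{e:log}
\int_\R e^{-\varepsilon|t|}\log|F(t)|\dd t>-\infty,\qquad\varepsilon>0 .
\end{equation}
This is the integrability of $\log|F|$ for the harmonic measure of a strip of width $\pi/\varepsilon$.

\begin{proof}[Proof of Theorem \ref{t:sharp}]
Sufficiency is Theorem \ref{t:main}. Necessity follows from three observations.

\emph{Factorization on $\R^d$ implies $(M.2)$.} Otherwise there are integers $n_k\ge k$ with $M_{2n_k}\ge k^{3n_k}M_{n_k}^2$, $k\geq 1$. Put $\lambda_k=m_{2n_k}/k$ and $v_k=2^{-k}M_{2n_k}m_{2n_k}^{-2n_k}$. Let $x\in\R^d$ act on $E=\ell^2$ by the diagonal matrix $(e^{i\lambda_kx_1})_k$. By log-convexity, $v_k\lambda_k^p\le2^{-k}k^{-p}M_p$, with equality for $p=2n_k$. So $v=(v_k)\in E^{(M)}$ and $\|X_1^{2n_k}v\|\ge2^{-k}k^{n_k}M_{n_k}^2$. But a factorization $v=\Pi(\psi)w$ would give
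$\|X_1^{2n}v\|=\|\Pi(\partial_1^n\psi)X_1^nw\|\le C^{n+1}M_n^2$.

\emph{If $\KK^{[M]}(\R^d)\ne\{0\}$, then $m_p/\log p\to\infty$.} Restrict the Fourier transform of a non-zero element to a suitable line through $0$. We get $F$ as in \eqref{e:log} with $|F(t)|\le Ce^{-\nu_M(ht)}$ for some $h>0$. As $\nu_M$ is non-decreasing, $\nu_M(t)=O(e^{\varepsilon t})$ for all $\varepsilon>0$. Now use $p\le\nu_M(em_p)$.

\emph{If $\KK^{[M]}(SL_2(\R))\ne\{0\}$, then $m_p/p\to\infty$ $(\inf m_p/p>0)$.} We work in the unitary representation $(\mathsf L,L^2)$. Take the usual basis $Y_0,Y_\pm$ of $\g_\C$, where $iY_0$ generates $SO(2)$, $[Y_0,Y_\pm]=\pm2Y_\pm$, $[Y_+,Y_-]=Y_0$ and $Y_+^*=-Y_-$. Let $0\neq f\in\KK^{[M]}$ and let $u\ne0$ be an $SO(2)$-component of $f$. By symmetry we may assume that its weight $m$ is non-negative. Put $b_n=\|Y_+^nu\|^2\le\|Y_+^nf\|^2$. Then
$$
b_{n+1}=\|Y_-Y_+^nu\|^2+(m+2n)b_n .
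$$
We have $b_1>0$, since otherwise $u$ would be constant. The Cauchy-Schwarz inequality gives $\|Y_-Y_+^nu\|^2\ge b_n^2/b_{n-1}$. Hence $b_{n+1}/b_n\ge b_n/b_{n-1}+2n$, and so $b_{n+1}/b_n\ge n^2$. It follows that $\sqrt{b_1}\,(n-1)!\le\|Y_+^nf\|\le C_h(m_n/h)^n$ for all (some) $h>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gevrey}, $(ii)\Rightarrow(i)$]
We may assume that $\sigma\le1$ ($\sigma<1$). Then $\KK:=\KK^{[p!^\sigma]}(G)$ consists of entire vectors of $(\mathsf L,L^2(G))$. Let $C$ be the kernel of the action of $\mathsf L$ on $\KK$. It is a closed normal subgroup. It is compact, because it fixes a non-zero function that vanishes at infinity. Let $\fc$ be its Lie algebra.

\emph{Step 1: $G$ is of type $R$} (compare \cite{Penney}). Otherwise there is $X\in\g$ such that the largest real part of an eigenvalue of $\ad X$ is $1$. Let $Z=Y_1+iY_2$ be a corresponding eigenvector. Then $[Z,\overline Z]=0$, so $Y_1$ and $Y_2$ commute. Their joint spectral measure defines $S=(-Y_1^2-Y_2^2)^{1/2}$, and $\mathsf L(\exp tX)\,S\,\mathsf L(\exp(-tX))=e^tS$.

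Let $f\in\KK$; it lies in the domain of $e^S$. Let $u$ belong to the spectral subspace $\{S\ge a\}$, $a>0$. The function $F(t)=(\mathsf L(\exp tX)f,u)$ is entire and bounded on horizontal strips, and it is $O(\exp(-ae^t))$ on $\R$. By \eqref{e:log}, $F\equiv0$. Hence $Sf=0$, and so $Z\in\fc_\C$. But by \eqref{e:structure}, $\ad X$ has imaginary spectrum on $\fc$. This contradiction settles the case $\sigma=1$. From now on $\sigma<1$.

\emph{Step 2: every $\ad X$ is nilpotent on the radical $\fr$.} Suppose that $[X,Z]=\lambda Z$ with $\lambda\ne0$ and $0\ne Z\in\fr_\C$. The operators $e^Y=\sum Y^n/n!$, $Y\in\g_\C$, define a representation of the simply connected group of $\g_\C$ on the entire vectors \cite{Go69}. As in \eqref{e:taylor}, for $f\in\KK$ there is $A$ such that
$$
\|e^{Y_1}\cdots e^{Y_m}f\|\le A\exp\Big(A\big(\textstyle\sum|Y_j|\big)^\rho\Big).
$$
A free nilpotent Lie group on two generators $a,b$ is generated by the one-parameter groups of $a$ and $b$. So $e^{a+b}$ is a finite product of elements $e^{c_ja}$ and $e^{c_j'b}$. Since $Z$ and $\overline Z$ lie in the nilpotent algebra $[\g,\fr]_\C$, we may substitute $a=\zeta Z$ and $b=\zeta\overline Z$, $\zeta\in\C$. Moreover, $\exp(e^{t\lambda}Z)=e^{tX}e^Ze^{-tX}$ for $t\in\C$, and similarly for $\overline Z$.

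Thus, for $Y=Z+\overline Z$, the element $e^{\zeta Y}$ is a product of exponentials with $\sum|Y_j|=O(\log(2+|\zeta|))$. The entire function $\zeta\mapsto e^{\zeta Y}f$ therefore has order zero. It is bounded on $\R$, hence constant, and so $Y\in\fc\cap\fr$. This solvable ideal of $\fc$ is central in $\g$ by \eqref{e:structure}. The same applies with $iZ$ in place of $Z$. So $Z$ is central, contrary to $\lambda\ne0$.

\emph{Step 3.} By Step 1, a Levi factor $\mathfrak l$ of $\g$ is compact. By Step 2, $\fr$ is nilpotent. The elements of $\mathfrak l$ act on $\fr$ both semisimply and nilpotently, so $\g=\mathfrak l\oplus\fr$ as Lie algebras. Lemma \ref{l:fixed}, applied in $L^2(G)$, gives $\fr_{s_0+1}\subset\fc$. The quotient of $G$ by the compact normal subgroup $C\exp\mathfrak l$ is then nilpotent of step at most $s_0$. Hence $s(G)\le s_0$.
\end{proof}

\section{The strong factorization property for convolution algebras}\label{s:alg}
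We end with the algebras themselves. For general $G$, weak factorization of $\mathcal A(G)$ was proved in \cite[Theorem 1.1]{GKL}.

\begin{corollary}
Under the hypotheses of Theorem \ref{t:main}, every element of $\KK^{[M]}(G)$ is the convolution of two elements of $\KK^{[M]}(G)$. In particular, this holds for $\mathcal A(G)$ on every connected Lie group. It also holds for $\KK(G)$.
\end{corollary}
\begin{proof}
Let $f\in\KK^{[M]}(G)$ and apply Remark \ref{r:commute} to $\mathsf L\otimes\mathsf R$ on $\Ce(G)$. We get $f=\psi*(\psi*Tf)$, where $Tf$ is of class $[M]$ for $\mathsf R$. By Lemma \ref{l:conv}$(ii)$, $\psi*Tf\in\KK^{[M]}(G)$. For $\KK(G)$, apply Theorem \ref{t:smooth} to $(\mathsf L,\Ce(G))$, whose space of smooth vectors is $\KK(G)$.
\end{proof}

\end{document}
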